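# A short proof of the Shen–Yu theorems on Einstein general (α,β)-metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Yu characterised the Einstein metrics in a class of general (α,β)-metrics by a nonlinear PDE, and solved this PDE when α is Ricci-flat. We prove both results from the definitions. The classification follows from one transport identity and one first integral. The argument treats all signs of the Ricci constant together, and the quartic equation of Shen and Yu appears as the real part of the first integral.

## 1. The theorems

Let $M$ be a connected manifold of dimension $n\ge2$, with a Riemannian metric $\alpha=\sqrt{a_{ij}y^iy^j}$ and a 1-form $\beta=b_iy^i$ of length $b$. Consider a Finsler metric
$$F=\alpha\,\phi(z,s),\qquad z=b^2,\quad s=\beta/\alpha,$$
where $\phi$ is smooth and positive. Subscripts $1$ and $2$ denote derivatives in $z$ and $s$. The hypotheses of Shen and Yu [SY], assumed throughout, are:

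* **(A1)** $\mathrm{Ric}_\alpha=(n-1)\mu\alpha^2$ and $b_{i|j}=c\,a_{ij}$, where $c^2=\kappa-\mu b^2>0$ and $\kappa,\mu$ are constants.
* **(A2)** $\phi_{22}=2(\phi_1-s\phi_{12})$.

We have $d(b^2)=2c\beta$, and $\beta\not\equiv0$ because $c\neq0$. So the range $J$ of $b^2$ is an interval of positive length. The values taken by $(z,s)$ fill the convex set
$$\Omega=\{(z,s): z\in J,\ s^2\le z\}.$$
All statements about $\phi$ refer to $\Omega$, since $F$ does not depend on the values of $\phi$ elsewhere. Put
$$X=\partial_s+2s\,\partial_z,\qquad u=z-s^2,\qquad \psi=\frac{X\phi}{2\phi}.$$
Then $Xs=1$ and $Xu=0$, and (A2) reads $X\phi_2=2\phi_1$. The metric $F$ is *Einstein with Ricci constant $K$* if $\mathrm{Ric}=(n-1)KF^2$.

**Theorem 1** ([SY, Theorem 1.1]). *$F$ is Einstein with Ricci constant $K$ if and only if*
$$(\kappa-\mu b^2)\big[\psi^2-(\psi_2+2s\psi_1)\big]+\mu s\psi+\mu=K\phi^2. \tag{1}$$

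**Theorem 2** ([SY, Theorem 1.2]). *Let $\mu=0$ and $\sigma=K/c^2$. Then $F$ is Einstein with Ricci constant $K$ if and only if one of the following holds, with real constants $C,D$.*

*(a) $\sigma=0$ and $\phi$ is constant.*

*(b) $\sigma<0$ and*
$$\phi=\frac1{2\sqrt{-\sigma}}\cdot\frac1{\sqrt{C-u}\pm s}.$$

*(c) There is a smooth function $q$ on $\Omega$, depending only on $u$, such that*
$$\phi=\frac{q}{q^2(Dq+s)^2+\sigma},\qquad D^2q^4+(u-C)q^2-\sigma=0 .$$

Shen and Yu assume $n\ge3$, which is not needed. Their Theorem 1.2, as printed on arXiv, omits (a) and the minus sign in (b). Their Lemma 8.2, which proves it, has both signs and is stated for non-constant solutions.

Both additions are necessary. They are realised by $F=\alpha$ and by the Funk metric, for which $\phi=1/(\sqrt{1-u}-s)$. The cases do not overlap: $X(1/\phi)$ is $0$ in (a) and $\pm2\sqrt{-\sigma}$ in (b), while $X^2(1/\phi)=2q\ne0$ in (c).

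## 2. Earlier proofs, and what is new

**Theorem 1.** The proof in [SY] starts from the formula of Yu and Zhu [YZ1] for the spray of an arbitrary general (α,β)-metric. That formula involves six auxiliary functions and rests on inverting the fundamental tensor. The analogous theorem in [YZ2] is proved in the same way.

We replace this formula by one evaluation of the Euler–Lagrange expression in normal coordinates. The underlying tools are classical: Rapcsák's criterion [R] and the change of Ricci curvature under a projective change (see [S1]). We derive what we need of both.

**Theorem 2.** This is the main simplification. I know of two earlier approaches.

1. *Substitution and comparison of coefficients.* Shen and Yu integrate a second-order nonlinear ODE, obtaining two families with unknown functions of $u$. They substitute each family into (A2), extract four coefficient equations from a cubic polynomial, reduce these to two nonlinear ODEs, and solve those. Zhou [Z] had treated the Euclidean case by a similar method, separately for $K=0,1,-1$. Yu and Zhu [YZ2] quote the solution from [SY]. The recent classification of the corresponding sprays by Gui and Li [GL] also compares coefficients and solves a system of ODEs.

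2. *The general theory of projectively flat metrics.* Let $F$ be projectively flat, with projective factor $P$ and constant flag curvature $K$. Berwald's equations [B] show that $P\pm\sqrt{-K}F$ satisfy Funk's equation $\Theta_{x^k}=\Theta\Theta_{y^k}$. Shen [S2] and Li [L] use this to describe $F$ by implicit equations in terms of its data at one point, and Li deduces the list of spherically symmetric solutions. The three signs of $K$ are treated separately. For $K>0$ the construction needs a complex extension of the metric; see Li, Liu and Zhang [LLZ].

I borrow the combination $P+\sqrt{-K}F$ from the second approach, and system (5) below is a two-variable form of Funk's equation. No theorem from either approach is used. To my knowledge, the following argument is new.

* The square root is kept as a formal symbol $\varepsilon$ with $\varepsilon^2=-\sigma$, *even when $\sigma=0$*. Thus $\theta=\psi+\varepsilon\phi$ always determines $\phi$, and the Einstein condition becomes $X\theta=\theta^2$.
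* A single identity, $XW=3\theta W$, turns (A2) into a first-order equation for $\theta$.
* The two equations make $(s+1/\theta)^2+u$ constant. Its two components are $C$ and $2D$.

No explicit family is substituted into (A2), and there is no system of ODEs for unknown coefficients. No implicit equation or complex extension is needed. The proof is global on $\Omega$, so it also shows that a solution cannot pass from one family to another.

## 3. Proof of Theorem 1

We recall the definitions. The geodesics of $F$ are the solutions of the Euler–Lagrange equations $\frac{d}{dt}F_{y^i}=F_{x^i}$ that have constant $F$-speed. They satisfy $\ddot x^i+2G^i(x,\dot x)=0$, where the spray coefficients $G^i$ are positively 2-homogeneous in $y$. The Ricci curvature is
$$\mathrm{Ric}=2G^i_{x^i}-y^jG^i_{x^jy^i}+2G^jG^i_{y^jy^i}-G^i_{y^j}G^j_{y^i}. \tag{2}$$

Fix a point $x_0$ and an $\alpha$-unit vector $y$ at $x_0$. Use $\alpha$-normal coordinates centred at $x_0$. At this point $a_{ij}=\delta_{ij}$, $\partial_ka_{ij}=0$ and $\partial_jb_i=c\delta_{ij}$. Hence
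$$z_{x^i}=2cb_i,\qquad s_{x^i}=cy^i,\qquad c_{x^i}=-\mu b_i,$$
where the last equation comes from differentiating $c^2=\kappa-\mu z$.

Let a dot denote the derivative along the $\alpha$-geodesic $\gamma(t)=ty$. At $(x_0,y)$ it acts on functions of $(z,s)$ as $cX$, and $\dot c=-\mu s$.

**The spray.** We have $F_{y^i}=(\phi-s\phi_2)\alpha_{y^i}+\phi_2b_i$ everywhere, and $F_{x^i}=c(2\phi_1b_i+\phi_2y^i)$ at $(x_0,y)$. At that point, therefore,
$$
\begin{aligned}
\tfrac{d}{dt}F_{y^i}-F_{x^i}&=c\,X(\phi-s\phi_2)\,y^i+c\,(X\phi_2-2\phi_1)\,b_i\\
&=c\,(X\phi_2-2\phi_1)(b_i-sy^i)=0
\end{aligned}
$$
by (A2).

Since $(x_0,y)$ is arbitrary, every unit-speed $\alpha$-geodesic $\gamma$ is an extremal of $F$-length. It becomes an $F$-geodesic in the parameter $\tau$ given by $d\tau=\phi\,dt$. In the parameter $t$, this says
$$\ddot\gamma^i+2G^i(\gamma,\dot\gamma)=(\dot\phi/\phi)\,\dot\gamma^i=2c\psi\,\dot\gamma^i.$$
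Comparing with $\ddot\gamma^i+2G^i_\alpha(\gamma,\dot\gamma)=0$ and using homogeneity, we obtain
$$G^i=G^i_\alpha+Py^i,\qquad P=c\alpha\psi .$$

**The curvature.** At $x_0$, the functions $G^i_\alpha$ and their $y$-derivatives vanish. Since $P$ is 1-homogeneous,
$$(Py^i)_{y^i}=(n+1)P,\qquad (Py^i)_{y^j}(Py^j)_{y^i}=(n+3)P^2.$$
The four terms of (2) therefore give
$$\mathrm{Ric}-\mathrm{Ric}_\alpha=2\dot P-(n+1)\dot P+2(n+1)P^2-(n+3)P^2=(n-1)(P^2-\dot P).$$
At $(x_0,y)$ we have $F=\phi$, $P=c\psi$ and $\dot P=c^2X\psi-\mu s\psi$. Thus
$$\frac{\mathrm{Ric}}{n-1}=c^2(\psi^2-X\psi)+\mu s\psi+\mu .$$
This equals $KF^2$ for all $(x_0,y)$ exactly when (1) holds on $\Omega$. ∎

## 4. Proof of Theorem 2

Let $\mu=0$. By Theorem 1, the Einstein condition is
$$X\psi=\psi^2-\sigma\phi^2. \tag{3}$$

Let $\mathbb A$ be the commutative algebra of numbers $p+\varepsilon p'$, with $p,p'$ real and $\varepsilon^2=-\sigma$. These are the complex, dual or split-complex numbers, according to the sign of $\sigma$. We call $p$ and $p'$ the real and imaginary parts. If $p^2+\sigma p'^2\neq0$, then $p+\varepsilon p'$ has the inverse $(p-\varepsilon p')/(p^2+\sigma p'^2)$.

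Put
$$\theta=\psi+\varepsilon\phi .$$
Equation (3) and the definition $X\phi=2\psi\phi$ are the real and imaginary parts of
$$X\theta=\theta^2. \tag{4}$$
So $F$ is Einstein with Ricci constant $K$ if and only if (4) holds.

**Lemma 3.** *If (4) holds, then $2\theta_1=\theta\theta_2$.*

*Proof.* Let $W=\theta\theta_2-2\theta_1$. This function is real, because by (A2)
$$2\operatorname{Im}W=(2\psi\phi)_2-4\phi_1=\phi_{22}+2s\phi_{12}-2\phi_1=0 .$$
Differentiating (4) in $z$ and in $s$ gives $X\theta_1=2\theta\theta_1$ and $X\theta_2=2\theta\theta_2-2\theta_1$. Hence
$$XW=\theta^2\theta_2+\theta(2\theta\theta_2-2\theta_1)-4\theta\theta_1=3\theta W .$$
The imaginary part of this identity is $0=3\phi W$. Since $\phi>0$, we get $W=0$. ∎

**Lemma 4.** *Let $f:\Omega\to\mathbb A$ be a smooth solution of*
$$Xf=f^2,\qquad 2f_1=ff_2. \tag{5}$$

*(i) If $f$ vanishes at one point, then $f\equiv0$.*

*(ii) If $f$ is everywhere invertible, then $R=s+1/f$ is everywhere invertible, $R^2+u$ is constant, and $R$ depends only on $u$.*

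*Proof.* By (5), $f_2=f^2-2sf_1=f(f-sf_2)$. Therefore
$$df=f\cdot\big(\tfrac12f_2\,dz+(f-sf_2)\,ds\big).$$
So $f$ satisfies a homogeneous linear ODE along each segment in the convex set $\Omega$. This proves (i).

For (ii), the same two formulas give
$$Rf_2=f,\qquad dR=ds-\frac{df}{f^2}=-\frac{f_2}{2f}\,du .$$
Thus $R$ is invertible and $2R\,dR=-du$. Hence $R^2+u$ is constant, and $R$ is constant along every arc on which $u$ is constant.

A level set of $u$ in $\Omega$ consists of one arc, possibly a point, together with its mirror image under $s\mapsto-s$. For fixed $z$, both $R(z,s)$ and $R(z,-s)$ solve $dR/ds=s/R$, and they agree at $s=0$. So they are equal, and $R$ depends only on $u$. ∎

### Necessity

Assume (4). By Lemma 3, $\theta$ satisfies (5). Put $N=\psi^2+\sigma\phi^2$.

*Suppose that $N$ has no zero.* Then $\theta$ is invertible. By Lemma 4(ii), $R=s+1/\theta$ depends only on $u$, and
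$$R^2+u=C+2D\varepsilon \tag{6}$$
for real constants $C,D$. Since $\operatorname{Im}R=-\phi/N$ never vanishes, we can write $R=r-\varepsilon/q$ with smooth real functions $r,q$ depending only on $u$.

The imaginary part of (6) gives $r=-Dq$. The real part then reads
$$D^2q^2-\frac{\sigma}{q^2}+u=C,$$
which is the quartic in (c). Finally $\theta=1/(R-s)$, so
$$\phi=\operatorname{Im}\frac{-1}{s+Dq+\varepsilon/q}=\frac{q}{q^2(Dq+s)^2+\sigma}. \tag{7}$$
This is (c).

*Suppose that $N$ vanishes at some point.* Let $k$ be the value of $\psi/\phi$ there, so that $k^2=-\sigma$. The substitutions $\varepsilon\mapsto\pm k$ are algebra homomorphisms $\mathbb A\to\mathbb R$. Hence both real functions $\psi\pm k\phi$ satisfy (5). The function $\psi-k\phi$ has a zero, so $\psi=k\phi$ everywhere by Lemma 4(i).

If $k=0$, then $\sigma=0$ and $\theta=\varepsilon\phi$ with $\varepsilon^2=0$. System (5) for $\theta$ becomes $X\phi=\phi_1=0$. This is (a).

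If $k\ne0$, apply Lemma 4(ii) to $f=\psi+k\phi=2k\phi$. The real function $R=s+1/(2k\phi)$ satisfies $R^2=C-u$ for some constant $C$. It never vanishes, and it has the sign of $k$ at $s=0$. Hence $R=\operatorname{sgn}(k)\sqrt{C-u}$, and $\phi=1/\big(2k(R-s)\big)$ has the form (b).

### Sufficiency

In cases (a) and (b), $X(1/\phi)=-2k$ for a constant $k$ with $k^2=-\sigma$. This means that $\psi=k\phi$. Then $X\psi=2k^2\phi^2=\psi^2-\sigma\phi^2$, which is (3).

In case (c), both $q$ and $q^2(Dq+s)^2+\sigma$ are nowhere zero, so we may define
$$f=\frac{-1}{s+Dq+\varepsilon/q}.$$
Since $Xs=1$ and $Xq=0$, we have $Xf=f^2$. The computation in (7) gives $\operatorname{Im}f=\phi$. The imaginary part of $Xf=f^2$ is then $X\phi=2\phi\operatorname{Re}f$, so $\operatorname{Re}f=\psi$. Thus $f=\theta$, and (4) holds. ∎

**Remark.** By (6) and (7), family (c) is given by the single formula
$$\phi=\operatorname{Im}\frac1{\sqrt{C+2D\varepsilon-b^2+s^2}-s},$$
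with a smooth branch of the square root in $\mathbb A$. The metrics of Bryant ($\sigma>0$), Berwald ($\sigma=0$) and Shen ($\sigma<0$), listed separately at the end of [SY], are its complex, dual and split-complex cases.
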